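\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\Var{\textsf{Var}}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\re{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large Small Ball Asymptotics for the Minimum of the Periodogram with Application to the Spielman--Teng Problem for Circulant Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The lower tail of the minimum of the periodogram of $n$ i.i.d.\ observations is determined with vanishing relative
error. Only a finite variance is assumed, and the observations may be discrete. For prime $n$ the Gaussian formula holds down to the scale
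$\exp(-n/\log^{7}n)$, and an upper bound with almost the same exponent holds down to $e^{-cn}$. For general $n$ the range is governed by the
divisors of $n$ and is nearly optimal. It follows that the smallest singular value of a random circulant sign matrix of large prime order
satisfies the Spielman--Teng inequality $\pr(s_{\min}\leq\eps)\leq\eps+e^{-cn}$ for all $\eps\geq0$.

\section{Introduction}

Given i.i.d.\ real random variables $X_{1},X_{2},\ldots$ with variance $\sigma^{2}\in(0,\infty)$, put $\omega_{j}=2\pi j/n$, $q=[(n-1)/2]$ and
\[
\lambda_{j}=\sum_{k=1}^{n}X_{k}e^{ik\omega_{j}},\qquad s_{n}=\min_{1\leq j\leq q}|\lambda_{j}|.
\]
The numbers $|\lambda_{j}|^{2}/n$ are the periodogram ordinates, and $|\lambda_{0}|,\ldots,|\lambda_{n-1}|$ are the singular values of the
circulant matrix $\mathbf{C}_{n}=(X_{k-l})_{k,l\leq n}$, with indices read modulo $n$.

The smallest singular value measures how stably a matrix can be inverted. For an $n\times n$ matrix of independent random signs, Spielman and
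Teng (2002) conjectured that it is at most $\eps n^{-1/2}$ with probability at most $\eps+e^{-cn}$, for all $\eps\geq 0$. In other words, the
Gaussian bound should survive down to exponentially small scales. Rudelson and Vershynin (2008) proved this up to a constant factor, and Sah,
Sahasrabudhe and Sawhney (2025) up to a factor $1+o(1)$. Their arguments use the independence of the rows, which a circulant matrix lacks.

For $\mathbf{C}_{n}$ the upper end of the spectrum is well understood: Davis and Mikosch (1999) found the Gumbel limit of the largest
ordinate, and Liu and Shao (2010) proved Cram\'{e}r type moderate deviations for it. At the lower end, Meckes (2009) and Pan, Svadlenka and
Zhao (2015) treated Gaussian entries; Meckes (2009) also showed that for random signs the probability of singularity depends on the
factorization of $n$; Barrera and Manrique (2022a) gave bounds at polynomial scales for non-Gaussian entries; Barrera and Manrique (2022b)
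considered the limit law under a Lyapunov condition. The minimum of a random polynomial over the whole unit circle was studied by Konyagin and
Schlag (1999) and by Cook and Nguyen (2021), whose local limit estimates reach all polynomial scales. When $X_{1}$ is normal,
\[
\pr(s_{n}\leq\sigma\eps)=1-\exp(-q\eps^{2}/n).
\]

Our aim is to answer the question of Spielman and Teng for circulant matrices, which to our knowledge has remained open. It has two parts. How
small can $\eps_{n}$ be if
\begin{equation}\label{ratio}
\frac{\pr(s_{n}\leq\sigma\eps)}{1-\exp(-\eps^{2}/2)}\rightarrow1
\end{equation}
is to hold uniformly in $\eps\geq\eps_{n}$? And does a bound of Gaussian type hold for all $\eps\geq0$, up to an exponentially small term? We
show that for prime $n$ one can take $\eps_{n}=\exp(-n/\log^{7}n)$, and that the second answer is then yes. For general $n$ we give an explicit
$\eps_{n}$ in terms of the divisors of $n$.

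Discrete entries are the difficult case, because the characteristic function of $\lambda_{j}$ must then be controlled on a disc of almost
exponential radius. Pointwise estimates of the kind introduced by Konyagin (1992), see also Breuillard and Varj\'{u} (2022), need about $L^{2}$
summands to reach the scale $e^{-L}$, so they stop near $e^{-\sqrt{n}}$. We bound the integral of the characteristic function instead. For the
first question we dominate it by the Gaussian mass of a lattice and use the reverse Minkowski theorem of Regev and Stephens-Davidowitz (2024).
For the second we use the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao (2025).

Section 2 contains Theorems 2.1 and 2.2, which concern $s_{n}$. Section 3 draws the consequences for circulant matrices. All proofs are
collected in Section 4.

\section{Main results}

The only standing assumption is $0<\sigma^{2}<\infty$. Let $\varphi$ be Euler's function, and for large $n$ define
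\[
\varphi_{n}=\min\{\varphi(m):m\mid n,\ m\geq3\},\qquad r_{n}=\min\Big(\varphi_{n},\frac{n}{\log^{7}n}\Big),
\]
\[
\Delta_{n}=\Big(\frac{r_{n}\log^{6}n}{n}\Big)^{r_{n}/2}.
\]
Thus $\varphi_{n}=2$ if $4\mid n$, and otherwise $\varphi_{n}+1$ is the least odd prime factor of $n$. The first theorem holds for all $n$ and
all $\eps$.

\begin{theorem}\label{thm1}
(i) There are a constant $C$ and a sequence $\eta_{n}\rightarrow0$, depending only on the law of $X_{1}$, such that for all large $n$ and all
$\eps\geq0$,
\begin{equation}\label{main}
\Big|\pr(s_{n}\leq\sigma\eps)-\big(1-e^{-\eps^{2}/2}\big)\Big|\leq\eta_{n}\big(1-e^{-\eps^{2}/2}\big)+C\Delta_{n}.
\end{equation}
Hence (\ref{ratio}) holds uniformly in $\eps\geq\eps_{n}$ whenever $\eps_{n}^{2}/\Delta_{n}\rightarrow\infty$. In particular, if $n$ is a prime
or twice a prime, it holds uniformly in $\eps\geq\exp(-n/\log^{7}n)$.

(ii) If $\pr(X_{1}=\pm1)=1/2$, then $\pr(s_{n}=0)\geq(\varphi_{n}/(4n))^{\varphi_{n}/2}$.
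\end{theorem}

Part (ii) shows that the range in part (i) is nearly optimal. If $n$ is neither a prime nor twice a prime, then $\varphi_{n}\leq\sqrt{n}$, and
for random signs the two parts give $\pr(s_{n}=0)=\Delta_{n}^{1+o(1)}$. The threshold for (\ref{ratio}) is then $\Delta_{n}^{1/2+o(1)}$, and no
bound with an error $e^{-cn}$ is possible. For prime $n$ the largest admissible value of $\log(1/\eps_{n})$ lies between $n/\log^{7}n$ and a
constant multiple of $n$. The next theorem covers this remaining window, with an arbitrarily small loss in the exponent.

\begin{theorem}\label{thm2}
For every $\eta\in(0,1]$ there are $c>0$ and $n_{0}$, depending only on $\eta$ and the law of $X_{1}$, such that for all primes $n\geq n_{0}$
and all $\eps\geq0$,
\[
\pr(s_{n}\leq\sigma\eps)\leq\eps^{2-\eta}+e^{-cn}.
\]
\end{theorem}

We have not tried to optimize the powers of $\log n$ in Theorem \ref{thm1}. We do not know whether (\ref{ratio}) itself extends to
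$\eps\geq e^{-cn}$ for prime $n$.

\section{Application to circulant matrices}

Write $s_{\min}$ and $s_{\max}$ for the extreme singular values of $\mathbf{C}_{n}$. Since $\lambda_{n-j}=\overline{\lambda_{j}}$, the only
singular values not accounted for in $s_{n}$ are $|\lambda_{0}|$ and, for even $n$, $|\lambda_{n/2}|$.

\subsection{Sign matrices}

The natural scale of $s_{\min}$ is $1$ rather than $n^{-1/2}$, so the conjecture of Spielman and Teng takes the form (\ref{ST}) below.

\begin{corollary}\label{cor1}
Let $\pr(X_{1}=\pm1)=1/2$. There is an absolute constant $c>0$ such that for all large primes $n$,
\begin{equation}\label{ST}
\pr(s_{\min}\leq\eps)\leq\eps+e^{-cn}\qquad\mbox{for all }\eps\geq0.
\end{equation}
Moreover, $\pr(s_{\min}\leq\eps)=(1+o(1))(1-e^{-\eps^{2}/2})$ along the primes, uniformly in $\eps\geq\exp(-n/\log^{7}n)$.
\end{corollary}

The exponential term cannot be dropped, because all entries are equal with probability $2^{1-n}$.

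The proof also gives information on how small a sum of roots of unity can be, a question studied by Myerson (1986) and Konyagin and Lev (2000).
Lemma \ref{llt} below, applied to fair $0$--$1$ variables, shows the following. For prime $n$ and $\exp(-n/\log^{7}n)\leq\eps\leq1$, the number
of sets of $n$-th roots of unity whose sum has modulus at most $\eps$ is $(4+o(1))2^{n}\eps^{2}/n$.

\subsection{The condition number}

On the scale of convergence in distribution, the arithmetic of $n$ plays no role and no moment beyond the second is needed; compare Barrera and
Manrique (2022b).

\begin{corollary}\label{cor2}
If $\ep X_{1}=0$, then for every $x>0$, as $n\rightarrow\infty$ through all integers,
\[
\pr(s_{\min}>\sigma x)\rightarrow e^{-x^{2}/2},\qquad
\pr\big(s_{\max}\leq x\sqrt{n\log n}\;s_{\min}\big)\rightarrow e^{-1/(2x^{2})}.
\]
\end{corollary}

\section{Proofs}

The letters $c$ and $C$ stand for positive constants that may change from line to line. They may depend on the law of $X_{1}$ and on parameters
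declared fixed, and $n$ is always large in terms of these. We write $\|t\|$ for the distance from $t\in\R$ to $\Z$, and $|\cdot|$ for the
Euclidean norm. We identify $\C^{\ell}$ with $\R^{2\ell}$ and a polynomial with its vector of coefficients. Adding a constant to all $X_{k}$
does not change $\lambda_{1},\ldots,\lambda_{q}$, so we take $\ep X_{1}=0$ and $\sigma=1$.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm1}.} (i) For $1\leq j\leq q$ let $m_{j}=n/\gcd(j,n)\geq3$ be the order of $e^{i\omega_{j}}$, and set
\[
r(j)=\min\Big(\varphi(m_{j}),\frac{n}{\log^{7}n}\Big),\qquad
\delta_{j}=4^{-r(j)}\Big(\frac{r(j)\log^{6}n}{n}\Big)^{r(j)/2}.
\]
The function $r\mapsto(r\log^{6}n/n)^{r/2}$ decreases on $[2,n/\log^{7}n]$. Therefore $\Delta_{n}\leq2\log^{6}n/n$ and
$\delta_{j}\leq4^{-r(j)}\Delta_{n}$. At most $\varphi(m)$ indices have $m_{j}=m$, and $\varphi(m)\geq\sqrt{m/2}$, so
\begin{equation}\label{sumdelta}
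\sum_{j=1}^{q}\delta_{j}\leq\Delta_{n}\Big(\sum_{m\geq3}\varphi(m)4^{-\varphi(m)}+n4^{-n/\log^{7}n}\Big)\leq C\Delta_{n}.
\end{equation}
The main step is the following local limit theorem, which we prove afterwards.

\begin{lemma}\label{llt}
Fix $\ell\geq1$. Uniformly over $1\leq j_{1}<\cdots<j_{\ell}\leq q$ and over $\eps_{1},\ldots,\eps_{\ell}$ with
\begin{equation}\label{cond}
0<\eps_{\nu}\leq n^{1/4},\qquad\prod_{\nu=1}^{\ell}\frac{\eps_{\nu}^{2}}{n}\geq\max_{\nu}\delta_{j_{\nu}},
\end{equation}
we have
\[
\pr\big(|\lambda_{j_{\nu}}|\leq\eps_{\nu},\ 1\leq\nu\leq\ell\big)=(1+o(1))\prod_{\nu=1}^{\ell}\frac{\eps_{\nu}^{2}}{n}.
\]
\end{lemma}

We pass from the lemma to the theorem by using two Bonferroni terms in the tail and a limit law in the central range, as Liu and Shao (2010) do
for the maximum. Let $A_{j}=\{|\lambda_{j}|\leq\eps\}$, where $0\leq\eps\leq n^{1/4}$. Lemma \ref{llt} with $\ell=1$ and
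$\eps_{1}=\max(\eps,\sqrt{n\delta_{j}})$ gives, uniformly in $j$ and $\eps$,
\begin{equation}\label{one}
\pr(A_{j})=(1+o(1))\eps^{2}/n+O(\delta_{j}).
\end{equation}
Together with (\ref{sumdelta}) this yields
\begin{equation}\label{upper}
\pr(s_{n}\leq\eps)\leq(1+o(1))\eps^{2}/2+C\Delta_{n}.
\end{equation}
Let $\mathcal{J}=\{j\leq q:\varphi(m_{j})\geq n^{1/4}\}$. If $j\notin\mathcal{J}$ then $m_{j}\leq2\sqrt{n}$, so at most $2n^{3/4}$ indices lie
outside $\mathcal{J}$. Also
\begin{equation}\label{good}
\delta_{j}\leq4^{-n^{1/4}}\Delta_{n}\qquad\mbox{for }j\in\mathcal{J}.
\end{equation}

Fix $\gamma\in(0,1)$ and suppose first that $\Delta_{n}\leq\eps^{2}\leq\gamma^{2}$. By (\ref{good}), Lemma \ref{llt} applies to one index from
$\mathcal{J}$ with radius $\eps$, and to two indices from $\mathcal{J}$ with radii $\eps$ and $\gamma$. Hence
\[
\pr(s_{n}\leq\eps)\geq\sum_{j\in\mathcal{J}}\pr(A_{j})-\sum_{j,j'\in\mathcal{J},\,j<j'}\pr(A_{j}\cap A_{j'})
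\geq(1-\gamma^{2}-o(1))\frac{\eps^{2}}{2}.
\]
When $\eps^{2}<\Delta_{n}$ no lower bound is needed. In view of (\ref{upper}), we obtain (\ref{main}) for all $\eps\leq\gamma$, with
$C\gamma^{2}+o(1)$ in place of $\eta_{n}$ and with $C$ independent of $\gamma$.

Now fix $\eps>0$. By (\ref{good}) and Lemma \ref{llt}, the $\ell$-th factorial moment of $\sum_{j\in\mathcal{J}}I\{A_{j}\}$ tends to
$(\eps^{2}/2)^{\ell}$ for every $\ell$. This sum is therefore asymptotically Poisson with mean $\eps^{2}/2$. By (\ref{sumdelta}) and
(\ref{one}), $\sum_{j\notin\mathcal{J}}\pr(A_{j})\rightarrow0$. Thus $\pr(s_{n}\leq\eps)\rightarrow1-e^{-\eps^{2}/2}$. The limit is a
continuous distribution function, so the convergence is uniform, and the relative error is $o(1)$ on $[\gamma,\infty)$. Since $\gamma$ is
arbitrary, (\ref{main}) follows.

If $n$ is a prime or twice a prime, then $\Delta_{n}=\exp(-n\log\log n/(2\log^{7}n))$. This gives the last assertion of (i).

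(ii) We have $\varphi_{n}=\varphi(m)$ for a divisor $m$ of $n$ which is $4$ or an odd prime. Let $N=n/m$, and let $T_{a}$ be the sum of the
$X_{k}$ with $k\equiv a\pmod m$. Then $\pr(T_{0}=T_{1})=\binom{2N}{N}4^{-N}\geq(4N)^{-1/2}$. If $m$ is prime, $\lambda_{N}$ vanishes when all
$T_{a}$ are equal. By Jensen's inequality this has probability
\[
\sum_{x}\pr(T_{0}=x)^{m}\geq\pr(T_{0}=T_{1})^{m-1}\geq\Big(\frac{m}{4n}\Big)^{(m-1)/2}.
\]
If $m=4$, then $\lambda_{N}$ vanishes when $T_{0}=T_{2}$ and $T_{1}=T_{3}$, which has probability at least $1/n$. $\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{llt}.} For $z\in\C^{\ell}$ put
\[
u_{k}(z)=\sum_{\nu=1}^{\ell}\re\big(z_{\nu}e^{ik\omega_{j_{\nu}}}\big),\qquad
\psi(z)=\ep\exp\Big(2\pi i\sum_{\nu=1}^{\ell}\re(z_{\nu}\lambda_{j_{\nu}})\Big).
\]
Then $\psi(z)=\prod_{k=1}^{n}\chi(u_{k}(z))$, where $\chi(t)=\ep e^{2\pi itX_{1}}$. By orthogonality, $\sum_{k=1}^{n}u_{k}(z)^{2}=n|z|^{2}/2$.

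As is standard, the indicator of the closed unit polydisc lies between two continuous integrable functions which have compactly supported
Fourier transforms and whose integrals are arbitrarily close to $\pi^{\ell}$. Let $f$ be such a function, and take its Fourier transform
$\widehat{f}$ with respect to the pairing $\sum_{\nu}\re(z_{\nu}y_{\nu})$. Fourier inversion gives
\begin{equation}\label{inv}
\ep f\Big(\frac{\lambda_{j_{1}}}{\eps_{1}},\ldots,\frac{\lambda_{j_{\ell}}}{\eps_{\ell}}\Big)
=\Big(\prod_{\nu}\eps_{\nu}^{2}\Big)\int_{\C^{\ell}}\widehat{f}(\eps_{1}z_{1},\ldots,\eps_{\ell}z_{\ell})\,\psi(z)\,dz.
\end{equation}
It suffices to show that, for fixed $f$, the integral equals $(\pi n)^{-\ell}(\widehat{f}(0)+o(1))$.

Since $\log\chi(t)=-2\pi^{2}t^{2}(1+o(1))$ as $t\rightarrow0$, there is a fixed $b_{0}>0$ with $|\psi(z)|\leq e^{-n|z|^{2}}$ for
$|z|\leq b_{0}$. Moreover $\psi(y/\sqrt{n})\rightarrow e^{-\pi^{2}|y|^{2}}$ for each $y$, uniformly in the indices, and
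$\eps_{\nu}/\sqrt{n}\rightarrow0$. By dominated convergence the region $|z|\leq b_{0}$ contributes $(\pi n)^{-\ell}(\widehat{f}(0)+o(1))$.

For the other region we symmetrize as in Hal\'{a}sz (1977). Choose $R$ so that the event $\{1/R\leq|X_{1}-X_{2}|\leq R\}$ has probability
$a>0$, and let $\xi$ have the conditional law of $|X_{1}-X_{2}|$ on this event. From $\cos2\pi t\leq1-8\|t\|^{2}$ we get
$|\chi(t)|\leq\exp(-a\ep\|\xi t\|^{2})$. By Jensen's inequality,
\begin{equation}\label{halasz}
|\psi(z)|\leq\ep\exp\Big(-a\sum_{k=1}^{n}\|u_{k}(\xi z)\|^{2}\Big).
\end{equation}
After the substitution $z\mapsto z/\xi$, the next lemma shows that the region $|z|>b_{0}$ contributes $o(n^{-\ell})$. $\Box$

\begin{lemma}\label{fourier}
Fix $\ell\geq1$, $a\in(0,1]$ and $b,B>0$. Let
\[
\Omega=\{z\in\C^{\ell}:|z|\geq b,\ |z_{\nu}|\leq B/\eps_{\nu}\mbox{ for all }\nu\}.
\]
Uniformly under (\ref{cond}),
\[
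\int_{\Omega}\exp\Big(-a\sum_{k=1}^{n}\|u_{k}(z)\|^{2}\Big)dz=o(n^{-\ell}).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{fourier}.} We need two published results. The Mahler measure $M(Q)$ of a nonzero polynomial
$Q=a_{0}\prod(x-\alpha)$ is $|a_{0}|\prod\max(1,|\alpha|)$. It is multiplicative and satisfies $M(Q)\leq|Q|$. By Kronecker's theorem, an
integer polynomial with $M(Q)=1$ is, up to sign, a power of $x$ times a product of cyclotomic polynomials $\Phi_{t}$.

\begin{lemma}\label{known}
(i) {\rm[Dobrowolski (1979)]} There is an absolute constant $c>0$ such that, for $n\geq16$, every $Q\in\Z[x]$ with $\deg Q\leq n$ and $M(Q)>1$
satisfies
\[
\log M(Q)\geq c(\log\log n/\log n)^{3}.
\]

(ii) {\rm[Regev and Stephens-Davidowitz (2024)]} If every sublattice, of any rank, of a lattice $\Lambda\subset\R^{d}$ has determinant at least
$1$, then
\[
\sum_{y\in\Lambda\setminus\{0\}}\exp(-\pi t_{d}^{2}|y|^{2})\leq1/2,\qquad\mbox{where }t_{d}=10(\log d+2).
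\]
\end{lemma}

{\it Step 1: reordering the summands.} Let $g$ be coprime to $n$ and put $w_{\nu}=e^{ig\omega_{j_{\nu}}}$. The map $k\mapsto gk$ permutes the
residues modulo $n$, so we may redefine $u_{k}(z)=\sum_{\nu}\re(z_{\nu}w_{\nu}^{k})$. We claim that $g$ can be chosen so that, for a constant
$A\geq1$ depending only on $\ell$,
\begin{equation}\label{sep}
\mbox{the $2\ell$ points $w_{\nu}^{\pm1}$ are at mutual distance at least $1/A$,}
\end{equation}
\begin{equation}\label{cyc}
|\Phi_{t}(w_{\nu})|\geq A^{-\varphi(t)}\qquad\mbox{for all $\nu$ and all $t\neq m_{j_{\nu}}$.}
\end{equation}

Take $g$ uniform among the units modulo $n$, and let $h$ be an integer. If $e^{2\pi ih/n}$ has order $m\geq2$, then $e^{2\pi igh/n}$ is uniform
among the primitive $m$-th roots of unity. Write $\mathrm{d}(m)$ for the number of divisors of $m$. By inclusion--exclusion, $[1,\delta m]$
contains at most $\delta\varphi(m)+\mathrm{d}(m)$ integers coprime to $m$, and it contains none if $m<1/\delta$. Since
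$\mathrm{d}(m)/\varphi(m)\leq Cm^{-1/2}$, we get
\[
\pr(0<\|gh/n\|\leq\delta)\leq C\sqrt{\delta}\qquad\mbox{for all }h\in\Z,\ 0<\delta<1.
\]
Apply this with $h=j_{\nu}\pm j_{\nu'}$ and $\delta=\delta_{0}$, and with $h=kj_{\nu}$ and $\delta=\delta_{0}k^{-4}$ for all $k\geq1$. If
$\delta_{0}=\delta_{0}(\ell)$ is small, some $g$ avoids all these events. Then (\ref{sep}) holds, and for every $k\geq1$ either $w_{\nu}^{k}=1$
or $|w_{\nu}^{k}-1|\geq\delta_{0}k^{-4}$.

Now use $\Phi_{t}(x)=\prod_{k\mid t}(x^{k}-1)^{\mu(t/k)}$, where $\mu$ is the M\"{o}bius function. For $t\neq m_{j_{\nu}}$ we have
$\Phi_{t}(w_{\nu})\neq0$. So the product is unchanged if we divide by $x-w_{\nu}$ each $x^{k}-1$ that vanishes at $w_{\nu}$. After this, each of
these polynomials has modulus between $\delta_{0}t^{-4}$ and $2t$ at $w_{\nu}$. Therefore
$\log|\Phi_{t}(w_{\nu})|\geq-C\mathrm{d}(t)\log(2t)\geq-C\varphi(t)$, which is (\ref{cyc}).

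Define $U_{d}:\C^{\ell}\rightarrow\R^{d}$ by $U_{d}z=(u_{0}(z),\ldots,u_{d-1}(z))$. Summing geometric series and using (\ref{sep}), we find
$|U_{d}z|^{2}=(d/2+O(1))|z|^{2}$. Thus
\begin{equation}\label{gram}
d|z|^{2}/4\leq|U_{d}z|^{2}\leq d|z|^{2}\qquad\mbox{for }d\geq C.
\end{equation}

{\it Step 2: a lattice of polynomials.} Put $r=\min_{\nu}r(j_{\nu})$ and
\[
K=4\Big(\frac{n}{r\log^{6}n}\Big)^{1/2},\quad D=\Big\lceil\frac{r\log^{4}n}{\log\log n}\Big\rceil,\quad
v^{2}=\frac{an}{2\pi D},\quad\tau_{\nu}=\frac{v}{\eps_{\nu}}.
\]
Then $4\sqrt{\log n}\leq K\leq n$, $2r\leq D\leq n/2$ and $K^{-r}=\max_{\nu}\delta_{j_{\nu}}$. By (\ref{cond}),
\begin{equation}\label{tau}
\tau_{\nu}^{2}D\geq1,\qquad\prod_{\nu}(4\tau_{\nu}^{2}D)\leq\prod_{\nu}\frac{n}{\eps_{\nu}^{2}}\leq K^{r}.
\end{equation}
For $P\in\R[x]$ let $\mathcal{E}P=(\tau_{\nu}P(w_{\nu}))_{\nu\leq\ell}\in\C^{\ell}$, and give $\R[x]$ the Euclidean structure
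\begin{equation}\label{norm}
|P|_{\tau}^{2}=|P|^{2}+|\mathcal{E}P|^{2}.
\end{equation}
Multiplication by $x$ is an isometry. For a finite-dimensional subspace $I$ of $\Q[x]$, let $\det I$ and $\det_{0}I$ be the determinants of the
lattice $I\cap\Z[x]$ for $|\cdot|_{\tau}$ and $|\cdot|$ respectively; both are $1$ for $I=0$. If $\Pi_{I}$ is the $|\cdot|$-orthogonal
projection onto the real span of $I$, then
\begin{equation}\label{det}
\det I={\det}_{0}I\cdot\det(\mathrm{Id}+\mathcal{E}\Pi_{I}\mathcal{E}^{T})^{1/2},\qquad{\det}_{0}I\geq1.
\end{equation}
Let $V_{d}$ be the space of rational polynomials of degree less than $d$. For $P\in V_{d}$ we have $U_{d}^{T}P=(\overline{P(w_{\nu})})_{\nu}$.
So (\ref{gram}), (\ref{tau}) and (\ref{det}) give
\begin{equation}\label{detV}
\det V_{d}\leq\prod_{\nu}(2\tau_{\nu}^{2}d)\leq K^{r}\qquad\mbox{for }D\leq d\leq2D.
\end{equation}
We claim that for some $d\in[D,2D]$,
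\begin{equation}\label{stable}
\det I\geq K^{-(d-\dim I)}\det V_{d}\qquad\mbox{for every subspace }I\subset V_{d}.
\end{equation}

To prove this we use the canonical filtration of a lattice (Stuhler (1976), Grayson (1984)). Let $F(I)=\log\det I-\dim I\cdot\log K$. The
classical inequality $\det(I\cap J)\det(I+J)\leq\det I\det J$ gives
\[
F(I\cap J)+F(I+J)\leq F(I)+F(J),
\]
and clearly $F(xI)=F(I)$. Among the subspaces of $V_{d}$ that minimize $F$, let $I_{d}$ have the largest dimension, and put
$\rho_{d}=d-\dim I_{d}$. Then (\ref{stable}) says that $\rho_{d}=0$. If $\rho_{d}>0$, then $F(I_{d})<F(V_{d})$, that is,
\begin{equation}\label{strict}
K^{\rho_{d}}\det I_{d}<\det V_{d}.
\end{equation}
By (\ref{detV}), it follows that $\rho_{d}<r$ for all $d\in[D,2D]$.

Let $J$ be $I_{d}$ or $xI_{d}$. In both cases $J\subset V_{d+1}$, and $J$ minimizes $F$ among its own subspaces. Hence
$F(J\cap I_{d+1})\geq F(J)$, and so $F(J+I_{d+1})\leq F(I_{d+1})$. By the maximality of $I_{d+1}$ we conclude that
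\[
I_{d}+xI_{d}\subset I_{d+1}.
\]
For $I\neq0$, a comparison of degrees shows that $\dim(I+xI)\geq\dim I+1$. The integers $\rho_{D},\ldots,\rho_{2D}$ are therefore
nonincreasing. They lie in $[0,D/2)$, so there is $d\in[D,2D)$ with $\rho_{d}=\rho_{d+1}$. Write $\rho=\rho_{d}$ and $p=d-\rho\geq d/2$. Then
$\dim I_{d}=p$ and $\dim(I_{d}+xI_{d})=p+1$.

A space $I$ of dimension $p\geq1$ with $\dim(I+xI)=p+1$ has the form $QV_{p}$ for a polynomial $Q$. This is clear for $p=1$. For $p\geq2$, the
space $I'=\{P\in I:xP\in I\}$ has dimension $p-1$, and $I'+xI'\subset I$ has dimension at least $p$. Hence $I'+xI'=I$. By induction
$I'=QV_{p-1}$, and so $I=QV_{p}$.

Thus $I_{d}=QV_{p}$, where $Q\in\Z[x]$ is primitive and $\deg Q\leq\rho$. By Gauss's lemma, $Q,xQ,\ldots,x^{p-1}Q$ is a basis of
$I_{d}\cap\Z[x]$. Suppose that $\rho\geq1$. We show that both possibilities for $M(Q)$ contradict (\ref{strict}).

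First let $M(Q)>1$. The $|\cdot|$-distance from $x^{k}Q$ to the real span of $Q,\ldots,x^{k-1}Q$ equals $|QP|$ for a monic $P$, and
$|QP|\geq M(QP)\geq M(Q)$. By Lemma \ref{known}(i) and (\ref{detV}),
\[
\det I_{d}\geq M(Q)^{p}\geq\exp\big(cr\log n\,(\log\log n)^{2}\big)\geq K^{r}\geq\det V_{d},
\]
contrary to (\ref{strict}).

Next let $M(Q)=1$. Since $\deg Q<r\leq\varphi(m_{j_{\nu}})$, no $\Phi_{m_{j_{\nu}}}$ divides $Q$, and (\ref{cyc}) gives
$|Q(w_{\nu})|\geq A^{-\rho}$. On the unit circle $Q$ is bounded by $2^{\rho}$, so $|QP|\leq2^{\rho}|P|$ for all $P$. Let $\mathcal{B}(I)$ be the
$|\cdot|$-unit ball of the real span of $I$. Then $\mathcal{B}(I_{d})\supset2^{-\rho}Q\,\mathcal{B}(V_{p})$. The volume of
$\mathcal{E}\mathcal{B}(I)$ is $\det(\mathcal{E}\Pi_{I}\mathcal{E}^{T})^{1/2}$ times that of the unit ball of $\R^{2\ell}$. Comparing volumes,
and using (\ref{det}) and (\ref{gram}), we obtain
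\[
\det I_{d}\geq\det(\mathcal{E}\Pi_{I_{d}}\mathcal{E}^{T})^{1/2}
\geq\prod_{\nu}\Big(4^{-\rho}|Q(w_{\nu})|^{2}\,\frac{\tau_{\nu}^{2}p}{4}\Big).
\]
By (\ref{detV}), $\det V_{d}/\det I_{d}\leq16^{\ell}(2A)^{2\ell\rho}\leq(8A)^{2\ell\rho}$. As $K\geq4\sqrt{\log n}$, this again contradicts
(\ref{strict}). Hence $\rho=0$, and (\ref{stable}) is proved.

{\it Step 3: the integral.} Take $d$ as in (\ref{stable}) and write $U=U_{d}$. We average over blocks of length $d$, a device that goes back to
Chung, Diaconis and Graham (1987). By periodicity and $an/d\geq\pi v^{2}$,
\[
a\sum_{k=1}^{n}\|u_{k}(z)\|^{2}\geq\frac{1}{n}\sum_{h=1}^{n}\pi v^{2}\sum_{k=0}^{d-1}\|u_{k+h}(z)\|^{2}.
\]
The shift by $h$ amounts to the rotation $z_{\nu}\mapsto z_{\nu}w_{\nu}^{h}$, which preserves $\Omega$ and Lebesgue measure. By Jensen's
inequality, the integral in the lemma is therefore at most
\begin{equation}\label{summ}
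\int_{\Omega}\exp\big(-\pi v^{2}\operatorname{dist}(Uz,\Z^{d})^{2}\big)dz\leq\sum_{y\in\Z^{d}}\int_{\Omega}\exp\big(-\pi v^{2}|Uz-y|^{2}\big)dz.
\end{equation}
The term $y=0$ is $O(e^{-cn})$, by (\ref{gram}) and $v^{2}d\geq an/(2\pi)$.

Let $T$ be the map $z\mapsto(\tau_{\nu}z_{\nu})_{\nu}$ and let $G=\mathrm{Id}+UT^{2}U^{T}$. On $\Omega$ we have
$v^{2}|T^{-1}z|^{2}\leq\ell B^{2}$. Also $\min_{z}(|Uz-y|^{2}+|T^{-1}z|^{2})=y^{T}G^{-1}y$. So the term of (\ref{summ}) indexed by $y$ is at
most
\begin{align*}
C\int_{\C^{\ell}}e^{-\pi v^{2}(|Uz-y|^{2}+|T^{-1}z|^{2})}dz
&=\frac{C\exp(-\pi v^{2}y^{T}G^{-1}y)}{v^{2\ell}\det(U^{T}U+T^{-2})^{1/2}}\\
&\leq Cn^{-\ell}\exp(-\pi v^{2}y^{T}G^{-1}y).
\end{align*}

Now $G$ is the Gram matrix of $1,x,\ldots,x^{d-1}$ for (\ref{norm}). Hence $G^{-1}$ is a Gram matrix of the lattice $\Gamma^{*}$ dual to
$V_{d}\cap\Z[x]$. A primitive sublattice of $\Gamma^{*}$ of rank $k$ is the annihilator of a subspace $I\subset V_{d}$ of dimension $d-k$. Its
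determinant is $\det I/\det V_{d}$, which is at least $K^{-k}$ by (\ref{stable}). Lemma \ref{known}(ii) thus applies to $K\Gamma^{*}$. Put
\[
\kappa=\frac{v^{2}}{t_{d}^{2}K^{2}}\geq c\,\frac{n\log\log n}{r\log^{4}n}\cdot\frac{r\log^{6}n}{n\log^{2}n}=c\log\log n.
\]
Since $\kappa\geq1$,
\[
\sum_{y\neq0}e^{-\pi v^{2}y^{T}G^{-1}y}\leq\Big(\sum_{y\neq0}e^{-\pi t_{d}^{2}K^{2}y^{T}G^{-1}y}\Big)^{\kappa}\leq2^{-\kappa}\rightarrow0.
\]
So (\ref{summ}) is $o(n^{-\ell})$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm2}.} Let $n$ be prime and $\zeta=e^{2\pi i/n}$. We write $H$ for Shannon entropy. We first show that a
rotation invariant random element of $\Z[\zeta]$ gains entropy when an independent copy is added to it. This rests on the following theorem.

\begin{lemma}\label{pfr}{\rm[Gowers, Green, Manners and Tao (2025)]}
There is an absolute constant $C$ with the following property. If $S\subset\Z^{d}$ is finite and nonempty, $K\geq2$ and $|S+S|\leq K|S|$, then
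some $S'\subset S$ with $|S'|\geq K^{-C}|S|$ lies in an affine subspace of dimension at most $C\log K$.
\end{lemma}

\begin{lemma}\label{growth}
Let $Y$ take finitely many values in $\Z[\zeta]$, and let $Y'$ be an independent copy. If $\zeta Y$ has the same law as $Y$, then, with an
absolute constant $C_{0}$,
\[
\min(H(Y),n-1)\leq C_{0}\big(H(Y+Y')-H(Y)+1\big).
\]
\end{lemma}

\noindent{\it Proof.} Put $h=H(Y+Y')-H(Y)+1\geq1$. We pass from entropy to sets as in Green, Manners and Tao (2025). Let $\mathrm{KL}(y)$ be
the relative entropy of the law of $y+Y'$ with respect to the law of $Y+Y'$. Then $\ep\,\mathrm{KL}(Y)=h-1$. So the set $S$ of values $y$ of
$Y$ with $\mathrm{KL}(y)\leq2h$ has probability $p_{1}\geq1/2$. If $W$ takes values in $S$ and is independent of $Y'$, the mutual information
of $W$ and $W+Y'$ is at most $\ep\,\mathrm{KL}(W)$. Hence
\begin{equation}\label{W}
H(W+Y')\leq H(Y)+2h.
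\end{equation}
Choose an $S\times S$-valued pair $(W,W')$, independent of $Y'$, with $W-W'$ uniform on $S-S$. Each of the pairs $(W+Y',W'+Y')$ and $(W,W')$
determines $W-W'$, and together they determine $(W,W',Y')$. By submodularity of entropy,
\[
H(W-W')+H(Y')\leq H(W+Y')+H(W'+Y').
\]
Thus $\log|S-S|\leq H(Y)+4h$.

Next we show that $\log|S|\geq H(Y)-3h$. This is clear if $p_{0}:=1-p_{1}=0$. Otherwise let $H_{1}$ and $H_{0}$ be the entropies of $Y$ given
$Y\in S$ and given $Y\notin S$, and put $\overline{H}=p_{0}H_{0}+p_{1}H_{1}\geq H(Y)-1$. Conditioning on whether $Y$ and $Y'$ lie in $S$ gives
\[
H(Y+Y')\geq\sum_{\alpha,\alpha'\in\{0,1\}}p_{\alpha}p_{\alpha'}\max(H_{\alpha},H_{\alpha'})=\overline{H}+p_{0}p_{1}|H_{0}-H_{1}|.
\]
So $p_{0}|H_{0}-H_{1}|\leq2h$, and $\log|S|\geq H_{1}\geq\overline{H}-2h\geq H(Y)-3h$.

We now have $|S-S|\leq e^{7h}|S|$, and the Pl\"{u}nnecke--Ruzsa inequality gives $|S+S|\leq e^{14h}|S|$. By Lemma \ref{pfr}, there are a
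$\Q$-subspace $V$ of $\Q(\zeta)$ with $\dim V\leq Ch$ and a set $S'\subset S$ in one coset of $V$ with $\log|S'|\geq H(Y)-Ch$. For $W$ uniform
on $S'$ we have $H(W+Y')\geq H(Y\bmod V)+\log|S'|$. By (\ref{W}),
\begin{equation}\label{Psi}
\Psi(V):=H(Y\bmod V)+\dim V\leq Ch.
\end{equation}

Finally, $\Psi(V\cap V')+\Psi(V+V')\leq\Psi(V)+\Psi(V')$ for all subspaces $V,V'$, again by submodularity, and $\Psi(\zeta V)=\Psi(V)$. Let
$V_{*}$ be a minimizer of $\Psi$ of least dimension. Then $V_{*}\cap\zeta V_{*}$ is also a minimizer, so $V_{*}=\zeta V_{*}$. This makes
$V_{*}$ an ideal of the field $\Q(\zeta)$, so it is $0$ or the whole field. Hence $\min\Psi=\min(H(Y),n-1)$, and (\ref{Psi}) proves the lemma.
$\Box$

\medskip
Put $E(z)=\sum_{k=1}^{n}\|\re(z\zeta^{k})\|^{2}$ for $z\in\C$. Lemma \ref{growth} yields a bound on the level sets of $E$.

\begin{lemma}\label{level}
Fix $B\geq1$ and $\alpha>0$. There is $\delta>0$ such that for all large primes $n$ and all $L\in[\sqrt{n},\delta n]$, the set
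\[
\mathcal{Z}=\{z\in\C:|z|\leq Be^{L},\ E(z)\leq BL\}
\]
has area at most $e^{\alpha L}$.
\end{lemma}

\noindent{\it Proof.} Suppose the area is larger, and let $Z_{1},Z_{2},\ldots$ be independent and uniform on $\mathcal{Z}$. Since
$\zeta\mathcal{Z}=\mathcal{Z}$, we have for every $k$
\begin{equation}\label{beta}
\ep\|\re(Z_{1}\zeta^{k})\|^{2}\leq\beta:=BL/n\leq B\delta.
\end{equation}
For $\theta\in[1/3,2/3]$, to be chosen later, define
\[
N_{k}(z)=\big\lfloor\re(z\zeta^{k})+\theta\big\rfloor,\qquad Y(z)=\sum_{k=1}^{n}N_{k}(z)\zeta^{-k},\qquad
\Sigma_{m}=\sum_{\nu=1}^{m}Y(Z_{\nu}).
\]
Then $Y(\zeta z)=\zeta Y(z)$, so Lemma \ref{growth} applies to each $\Sigma_{m}$. Also $|Y(z)-nz/2|\leq n$, so each value of $\Sigma_{1}$ has
probability at most $4\pi e^{-\alpha L}$. Thus $H(\Sigma_{m})\geq H(\Sigma_{1})\geq\alpha L/2\geq2C_{0}$. As long as $H(\Sigma_{m})\leq n-1$,
Lemma \ref{growth} gives $H(\Sigma_{2m})\geq(1+1/(2C_{0}))H(\Sigma_{m})$. Taking $\delta\leq1/6$, we find $m\geq2$, depending only on $\alpha$,
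such that for every $\theta$
\begin{equation}\label{big}
H(\Sigma_{m})\geq5L.
\end{equation}

We now bound the same entropy from above. Let $Z=Z_{1}+\cdots+Z_{m}$ and define the carries
\[
R_{k}=\sum_{\nu=1}^{m}N_{k}(Z_{\nu})-N_{k}(Z).
\]
They are identically distributed integers with $|R_{k}|\leq m$. Let $d_{\nu}=\|\re(Z_{\nu}\zeta^{k})\|$, and for the moment take $\theta$
uniform on $[1/3,2/3]$. If all $d_{\nu}<1/(3m)$, then $R_{k}=0$. Otherwise choose $\nu$ with $d_{\nu}\geq1/(3m)$ and put
$d^{*}=\sum_{\nu'\neq\nu}d_{\nu'}$. If $d^{*}<1/3$, each $N_{k}(Z_{\nu'})$ with $\nu'\neq\nu$ is the integer nearest to
$\re(Z_{\nu'}\zeta^{k})$. In that case $R_{k}\neq0$ only if $\theta$ lies, modulo $1$, in a certain interval of length at most $d^{*}$. So,
given the $Z$'s, the event $R_{k}\neq0$ has probability at most $3d^{*}$, and this bound is trivial when $d^{*}\geq1/3$. By independence and
(\ref{beta}),
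\[
\pr(R_{k}\neq0)\leq3\sum_{\nu\neq\nu'}\pr\big(d_{\nu}\geq1/(3m)\big)\,\ep d_{\nu'}\leq27m^{4}\beta^{3/2}.
\]
Fix a value of $\theta$ for which this inequality holds. Then $H(R_{k})\leq C\beta^{5/4}$, with $C$ depending only on $m$. If $\delta$ is small
enough,
\[
H(R_{1},\ldots,R_{n})\leq Cn\beta^{5/4}=CB\beta^{1/4}L\leq L.
\]
On the disc $|z|\leq mBe^{L}$, the vector $(N_{k}(z))_{k\leq n}$ is constant on each face of an arrangement of at most $Cne^{L}$ lines. It
therefore takes at most $Cn^{2}e^{2L}\leq e^{3L}$ values. Since $\Sigma_{m}$ is determined by $(N_{k}(Z))_{k}$ and $(R_{k})_{k}$, we get
$H(\Sigma_{m})\leq4L$. This contradicts (\ref{big}). $\Box$

\medskip
We return to the theorem. It is trivial for $\eps\geq1$. For $e^{-\sqrt{n}}\leq\eps\leq1$, Theorem \ref{thm1} gives
$\pr(s_{n}\leq\eps)\leq\eps^{2}$.

Let $\eps=e^{-L}$ with $L\geq\sqrt{n}$. We use (\ref{inv}) with $\ell=1$ and a fixed majorant $f$, together with (\ref{halasz}); neither
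requires (\ref{cond}). As $n$ is prime, $\sum_{k}\|u_{k}(z)\|^{2}=E(z)$ for every $j$. So there is a constant $B\geq2/a$ with
\[
\pr(|\lambda_{j}|\leq\eps)\leq C\eps^{2}\int_{|z|\leq Be^{L}}e^{-aE(z)}dz
\leq C\eps^{2}\big(\operatorname{area}(\mathcal{Z})+\pi B^{2}\big).
\]
Take $\delta$ from Lemma \ref{level} with $\alpha=\eta/2$. For $L\leq\delta n$, summing over $j$ gives
\[
\pr(s_{n}\leq\eps)\leq Cn\eps^{2}e^{\eta L/2}\leq\eps^{2-\eta}.
\]
For $\eps<e^{-\delta n}$, monotonicity gives $\pr(s_{n}\leq\eps)\leq e^{-\delta n}$. The theorem follows with $c=\delta$. $\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor1}.} For odd $n$ we have $s_{\min}=\min(s_{n},|\lambda_{0}|)$, and $\lambda_{0}$ is an odd integer.
Hence $\{s_{\min}\leq\eps\}=\{s_{n}\leq\eps\}$ for $\eps<1$. In this range both statements follow from Theorem \ref{thm1} and from Theorem
\ref{thm2} with $\eta=1$. For $\eps\geq1$, (\ref{ST}) is trivial. The second statement holds there because $|\lambda_{0}|\rightarrow\infty$ in
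probability, so that the distribution function of $s_{\min}$ converges uniformly to $1-e^{-\eps^{2}/2}$. $\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor2}.} The variables $\lambda_{0}/\sqrt{n}$ and, for even $n$, $\lambda_{n/2}/\sqrt{n}$ are
asymptotically standard normal. So the first limit follows from Theorem \ref{thm1}, and for the second it suffices to show that
$\max_{1\leq j\leq q}|\lambda_{j}|/\sqrt{n\log n}\rightarrow1$ in probability.

Split $X_{k}=X_{k}'+X_{k}''$ with $X_{k}'=X_{k}I\{|X_{k}|\leq R\}$, and split $\lambda_{j}=\lambda_{j}'+\lambda_{j}''$ accordingly. Davis and
Mikosch (1999) proved that $\max_{j}|\lambda_{j}'|^{2}/(n\Var X_{1}')-\log q$ has a Gumbel limit. Hence
$\max_{j}|\lambda_{j}'|/\sqrt{n\log n}\rightarrow(\Var X_{1}')^{1/2}$ in probability. Symmetrization and Hoeffding's inequality give
\[
\ep\max_{1\leq j\leq q}|\lambda_{j}''|\leq C\big(\ep(X_{1}'')^{2}\big)^{1/2}\sqrt{n\log n}
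\]
with an absolute constant $C$. Letting $R\rightarrow\infty$ completes the proof. $\Box$

\begin{thebibliography}{99}

\bibitem{BMa} Barrera, G. and Manrique, P. (2022a). Salem--Zygmund inequality for locally sub-Gaussian random variables, random trigonometric
polynomials, and random circulant matrices. {\em Bol. Soc. Mat. Mex.} {\bf 28}.

\bibitem{BMb} Barrera, G. and Manrique, P. (2022b). The asymptotic distribution of the condition number for random circulant matrices.
{\em Extremes} {\bf 25}.

\bibitem{BV} Breuillard, E. and Varj\'{u}, P.P. (2022). Cut-off phenomenon for the $ax+b$ Markov chain over a finite field.
{\em Probab. Theory Related Fields} {\bf 184:} 85-113.

\bibitem{CDG} Chung, F.R.K., Diaconis, P. and Graham, R.L. (1987). Random walks arising in random number generation.
{\em Ann. Probab.} {\bf 15:} 1148-1165.

\bibitem{CN} Cook, N.A. and Nguyen, H.H. (2021). Universality of the minimum modulus for random trigonometric polynomials.
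{\em Discrete Anal.} {\bf 2021:} Paper 20.

\bibitem{DM} Davis, R.A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence.
{\em Ann. Probab.} {\bf 27:} 522-536.

\bibitem{Do} Dobrowolski, E. (1979). On a question of Lehmer and the number of irreducible factors of a polynomial.
{\em Acta Arith.} {\bf 34:} 391-401.

\bibitem{GGMT} Gowers, W.T., Green, B., Manners, F. and Tao, T. (2025). On a conjecture of Marton. {\em Ann. of Math.} {\bf 201:} 515-549.

\bibitem{Gr} Grayson, D.R. (1984). Reduction theory using semistability. {\em Comment. Math. Helv.} {\bf 59:} 600-634.

\bibitem{GMT} Green, B., Manners, F. and Tao, T. (2025). Sumsets and entropy revisited. {\em Random Structures Algorithms} {\bf 66}.

\bibitem{Ha} Hal\'{a}sz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability.
{\em Period. Math. Hungar.} {\bf 8:} 197-211.

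\bibitem{Ko} Konyagin, S.V. (1992). On estimates of Gaussian sums and Waring's problem for a prime modulus.
{\em Trudy Mat. Inst. Steklov.} {\bf 198:} 111-124.

\bibitem{KL} Konyagin, S.V. and Lev, V.F. (2000). On the distribution of exponential sums. {\em Integers} {\bf 0:} A1.

\bibitem{KS} Konyagin, S.V. and Schlag, W. (1999). Lower bounds for the absolute value of random polynomials on a neighborhood of the unit
circle. {\em Trans. Amer. Math. Soc.} {\bf 351:} 4963-4980.

\bibitem{LS} Liu, W. and Shao, Q.M. (2010). Cram\'{e}r-type moderate deviation for the maximum of the periodogram with application to
simultaneous tests in gene expression time series. {\em Ann. Statist.} {\bf 38:} 1913-1935.

\bibitem{Me} Meckes, M.W. (2009). Some results on random circulant matrices. In {\em High Dimensional Probability V}, IMS Collections
{\bf 5:} 213-223.

\bibitem{My} Myerson, G. (1986). How small can a sum of roots of unity be? {\em Amer. Math. Monthly} {\bf 93:} 457-459.

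\bibitem{PSZ} Pan, V.Y., Svadlenka, J. and Zhao, L. (2015). Estimating the norms of random circulant and Toeplitz matrices and their inverses.
{\em Linear Algebra Appl.} {\bf 468:} 197-210.

\bibitem{RS} Regev, O. and Stephens-Davidowitz, N. (2024). A reverse Minkowski theorem. {\em Ann. of Math.} {\bf 199:} 1-49.

\bibitem{RV} Rudelson, M. and Vershynin, R. (2008). The Littlewood--Offord problem and invertibility of random matrices.
{\em Adv. Math.} {\bf 218:} 600-633.

\bibitem{SSS} Sah, A., Sahasrabudhe, J. and Sawhney, M. (2025). On the Spielman--Teng conjecture. {\em Geom. Funct. Anal.} {\bf 35}.

\bibitem{SpT} Spielman, D.A. and Teng, S.H. (2002). Smoothed analysis of algorithms. In {\em Proceedings of the International Congress of
Mathematicians, Beijing}, Vol. I, 597-606.

\bibitem{St} Stuhler, U. (1976). Eine Bemerkung zur Reduktionstheorie quadratischer Formen. {\em Arch. Math.} {\bf 27:} 604-610.

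\end{thebibliography}
\end{document}
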